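\documentclass[aps,amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Exact Evolution and Abundance of Defects Entering a Bubble Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strings and domain walls nucleated in an inflating parent vacuum can collide with our bubble and enter it. We solve for their motion exactly, for any orientation and any ratio $\gamma\le1$ of the interior and exterior expansion rates. Every string collision turns out to be head-on in a suitable Lorentz frame. A defect gains energy as it crosses the bubble wall, an effect missed by the matching prescription used previously. Surviving closed strings and walls therefore have densities of order $\gamma^{3/2}$ and $\gamma^{8/3}$, instead of $\gamma^4$. We obtain the expected number of infinite defects near an observer for all $\gamma$, with sharp bounds that hold for any expansion history obeying the null energy condition. For strings within a comoving distance $\xi$, it lies between $2/3$ and $1$ times $\pi^2\lambda\sinh^2\xi$, where $\lambda$ is the dimensionless nucleation rate. For small $\gamma$, we also calculate the number of collisions in our past light cone and derive the angular size distribution of string collisions, which was known only from simulations.
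\end{abstract}
\maketitle

\section{Introduction}

If our universe is a bubble in an eternally inflating vacuum, objects formed in that vacuum may leave traces in our sky. The best studied example is a collision with another bubble \cite{HMS,GGV,AJ,FKNS,Kleban}. The expected number of such collisions in our past is enhanced by a factor $\gamma^{-2}$ \cite{FKNS}, where $\gamma=H_T/H_F$ is the ratio of the inflationary expansion rates inside and outside the bubble.

Circular strings and spherical domain walls also nucleate in de Sitter space \cite{BGV}. Their encounters with our bubble were analyzed by Zhang, Blanco-Pillado, Garriga and Vilenkin \cite{ZBGV}, who concluded that few of these defects lie within our horizon, although many collisions may lie in our past. That work, which appears to be the only treatment of the problem, left several questions open. For $\gamma<1$, the interior motion was obtained from a matching prescription that applies only to walls and to loops colliding head-on. The abundance of infinite strings was accordingly calculated only for $\gamma=1$. The angular sizes of string collisions were found numerically.

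In this paper we settle these questions within the same model. We show that the inclination of a loop can always be removed by a symmetry of the bubble, so that the motion of any defect reduces to a quadrature. We also show that the prescription of Ref.~\cite{ZBGV} matches the position of the defect but not its velocity. With the correct junction condition, closed defects survive far more often. Infinite defects remain rare, and we prove this without assuming that the interior is de Sitter space.

Several of our tools are standard. Hyperbolic symmetry is familiar from bubble collisions \cite{HMS,AJ}, and circular strings and spherical membranes in de Sitter space were studied in Refs.~\cite{VLS,LL}. The junction condition is a timelike version of the refraction of extremal surfaces by a null shell \cite{Bala}. The counting uses integral geometry \cite{Santalo}; random equidistant surfaces in hyperbolic space are discussed in Ref.~\cite{KRT}.

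The next Section describes the model and brings a general collision to a standard form. In Section III we find the motion inside the bubble, and in Section IV the resulting distribution of defects. Sections V and VI deal with the number of collisions and their angular sizes. We summarize in Section VII. Coordinate formulas and some intermediate steps are collected in the Appendices.

\section{Collisions of defects with the bubble}

\subsection{Background geometry}

We use units in which $H_F=1$, so that $H_T=\gamma\le1$. Each vacuum is part of a hyperboloid
\be
{\bf X}\cdot{\bf X}\equiv-V^2+X^2+Y^2+Z^2+W^2=H^{-2},
\ee
with $H=1$ outside the bubble and $H=\gamma$ inside. The exterior has flat coordinates $(t,\vec x)$, and the interior is an open universe,
\be
ds^2=d\tau^2-a^2(d\xi^2+\sinh^2\xi\,d\Omega^2),\qquad a=\gamma^{-1}\sinh\gamma\tau
\ee
(see Appendix A). The bubble wall is the light cone $|\vec x|=1-e^{-t}$. On either hyperboloid it lies at $W=H^{-1}$, $V\ge0$, and points with the same $(V,X,Y,Z)$ are identified. Lorentz transformations of these four coordinates are symmetries of the whole spacetime.

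As in Ref.~\cite{ZBGV}, the defects are thin, have the same tension in both vacua, and do not disturb the geometry. They obey the Nambu-Goto equations. We write $p=1$ for strings and $p=2$ for domain walls.

\subsection{Nucleation}

A wall with nucleation center $(t_n,\vec x_n)$ has the worldsheet \cite{BGV}
\be\label{sphere}
|\vec x-\vec x_n|^2=e^{-2t_n}+e^{-2t}.
\ee
A string is a great circle of this sphere, whose plane makes an angle $\alpha$ with $\vec x_n$. The distribution of defects is
\be\label{measure}
dN=\lambda\,e^{3t_n}dt_n\,d^3x_n ,
\ee
with an additional factor $d(\sin\alpha)$, $0\le\alpha\le\pi/2$, and a uniform azimuth for strings.

This ensemble of worldsheets is de Sitter invariant. Indeed, the space of worldsheets has an invariant measure, because the stabilizer $O(p+1,1)\times O(3-p)$ is unimodular. Translations, rotations and dilations of $\vec x$ act transitively on the worldsheets considered here and preserve (\ref{measure}), so the two measures are proportional.

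The early part of a worldsheet is unphysical. We adopt the formation rule of Ref.~\cite{ZBGV}. A defect appears at
\be\label{tf}
t_f=t_n-\ln S,
\ee
where $S\gtrsim1$ is of the order of the instanton action, provided that the ball bounded by (\ref{sphere}) does not overlap the bubble at that time. Following Sec.~V of that paper, we use the same ball for walls and loops.

\subsection{Standard form of a collision}

Let ${\bf n}$ be the position vector of the nucleation center on the hyperboloid. Then Eq.~(\ref{sphere}) is simply ${\bf n}\cdot{\bf X}=0$. For a loop with $\vec x_n=(r_n,0,0)$, lying in the plane $z=(x-r_n)\tan\alpha$, there is a second linear equation,
\be\label{nprime}
{\bf n}'\cdot{\bf X}\equiv Z\cos\alpha-X\sin\alpha+r_n(V+W)\sin\alpha=0 .
\ee
The spacelike vectors ${\bf n},{\bf n}'$ are orthonormal. We rotate them in their own plane to a pair ${\bf n}_1,{\bf n}_2$ with $n_2^W=0$ and $n_1^W=\kappa\ge0$. This gives
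\be\label{kappa}
\kappa^2=\left(\cosh t_n-\tfrac12e^{t_n}r_n^2\right)^2+r_n^2\sin^2\alpha .
\ee
For a wall, ${\bf n}_1=\pm{\bf n}$ and the last term is absent.

Since ${\bf n}_2$ is a unit spacelike vector in $(V,X,Y,Z)$, a symmetry of the bubble turns it into the $Y$ direction. The loop then lies in the plane $Y=0$, which passes through the center of the bubble. Thus \emph{every string collision is head-on in some frame}.

The $(V,X,Z)$ part of ${\bf n}_1$ has squared norm $1-\kappa^2$. A further Lorentz transformation therefore brings the worldsheet to one of the forms
\be\label{normal}
\begin{array}{llll}
\kappa<1:\quad & Z=r_cW,\quad & r_c=\sinh D,\quad & \kappa=\tanh D,\\
\kappa>1: & V=\pm r_cW, & r_c=\cosh D, & \kappa=\coth D,
\end{array}
\ee
together with $Y=0$ for a string. The values $\kappa=0,1$ have zero measure, and worldsheets with the minus sign miss the bubble.

For $\kappa<1$ the defect meets the bubble wall on a hyperboloid of radius $r_c$. It enters only partially and appears infinite from inside. For $\kappa>1$ it meets the wall on a sphere (or circle) of radius $r_c$ and enters as a closed defect. We label these cases by $k=-1$ and $k=+1$, so that $\kappa=r_c/\sqrt{r_c^2-k}$. Up to symmetries, $\kappa$ is the only parameter of the collision.

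\section{Propagation inside the bubble}

\subsection{Crossing the bubble wall}

The collision surface is spacelike, so the later motion is determined by the data on it and inherits their symmetry. In coordinates adapted to this symmetry (Appendix A),
\be\label{metric}
ds^2=f\,du^2+2\,du\,dr-r^2d\Sigma_k^2,\qquad f=k-H^2r^2 .
\ee
Here $d\Sigma_k^2$ is the metric of a unit sphere or hyperbolic plane. The bubble wall is at $u=0$, and the interior is at $u>0$. A domain wall fills $\Sigma_k$, while a string fills the geodesic $Y=0$ in it. Either defect is described by a function $r(u)$, with Lagrangian proportional to
\be
{\cal L}=r^p\sqrt{f+2r'},\qquad r'=dr/du .
\ee

Let a dot denote the derivative with respect to proper time along the curve $r(u)$, and define
\be
w=\dot u=(f+2r')^{-1/2},\qquad \epsilon=f\dot u+\dot r .
\ee
It follows that
\be\label{ident}
\epsilon=\frac{1+fw^2}{2w},\qquad \dot r=\frac{1-fw^2}{2w},\qquad \epsilon+\dot r=\frac1w,\qquad \dot r^2=\epsilon^2-f .
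\ee
The quantity $E={\cal L}-r'\partial{\cal L}/\partial r'=r^p\epsilon$ is conserved on each side of the bubble wall. We shall call it the energy, although for $k=-1$ it is associated with a spacelike Killing vector.

The Euler-Lagrange equation is
\be\label{EL}
(r^pw)'=\frac{p\,r^{p-1}}{w}-H^2r^{p+1}w .
\ee
Its right hand side remains bounded when $H$ jumps. Hence \emph{$r$ and $w$ are both continuous at the bubble wall}.

The exterior solutions (\ref{normal}) have $r'=-f$, so $E=0$ and they arrive with
\be
w_c=(r_c^2-k)^{-1/2}.
\ee
Substituting this in (\ref{ident}), with the interior value of $f$, we find
\be\label{E}
E=\frac{(1-\gamma^2)\,r_c^{p+2}}{2\sqrt{r_c^2-k}},\qquad
\dot r_c=\frac{(1+\gamma^2)r_c^2-2k}{2\sqrt{r_c^2-k}} .
\ee
The interior motion is then given by
\be\label{motion}
\dot r^2=\frac{E^2}{r^{2p}}+\gamma^2r^2-k,\qquad
u=\int_{r_c}^r\frac{dr}{\dot r\,(\dot r+Er^{-p})},
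\ee
where the integral is taken along the trajectory. Eqs.~(\ref{kappa}), (\ref{E}) and (\ref{motion}) solve the problem for all $\alpha$ and $\gamma$.

In Ref.~\cite{ZBGV} the worldsheet was continued as a linear section of the interior hyperboloid with the same $r_c$. That solution has $E=0$. Its $w$ jumps from $(r_c^2-k)^{-1/2}$ to $(\gamma^2r_c^2-k)^{-1/2}$, in conflict with (\ref{EL}) unless $\gamma=1$. The matching there retained only the leading term as $\tau\to0$, which fixes the collision surface. But $\tau^2\approx2ur$ near the bubble wall, so the velocity is carried by the term of relative order $\tau^2$. A numerical check started from the truncated data would not reveal the omission. In Sec.~III.D we confirm Eq.~(\ref{E}) directly in the open coordinates.

\subsection{Asymptotic shape}

If the defect expands forever, $u$ tends to a finite value $u_\infty$, and the defect freezes in comoving coordinates. For $k=-1$ this always happens, since $\dot r\ge1$. The final wall lies at a constant distance $d$ from the plane $Z=0$ of hyperbolic space. The final string lies in the plane $Y=0$, at distance $d$ from the geodesic $Y=Z=0$. For $k=+1$ we get a sphere or circle of comoving radius $d$. From Appendix A,
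\be\label{d}
\sinh d=\cot\gamma u_\infty\quad(k=-1),\qquad
\cosh d=\coth\gamma u_\infty\quad(k=+1).
\ee
For $\gamma=1$ the worldsheet remains (\ref{normal}), and $d=D$.

We can bound $d$ without evaluating the elliptic integral in (\ref{motion}). Using (\ref{ident}), we rewrite (\ref{EL}) as
\be
w'=\frac{p\,\epsilon}{r}-\gamma\sqrt{1+kw^2-2\epsilon w}\ \ge\ -\gamma\sqrt{1+kw^2},
\ee
where the inequality follows from $\epsilon\ge0$. Since $w\to0$ as $r\to\infty$,
\be
\gamma u_\infty\ge\int_0^{w_c}\frac{dw}{\sqrt{1+kw^2}} .
\ee
For either sign of $k$, this says that $d\le D$. For $k=-1$ we also have, from $\dot r^2-\epsilon^2=1+\gamma^2r^2$,
\be\label{theta}
\frac\pi2-\gamma u_\infty=\arctan\gamma r_c+\gamma\int_{r_c}^\infty\frac{\epsilon\,dr}{(1+\gamma^2r^2)\,\dot r}.
\ee
The last term is non-negative, so
\be\label{bounds}
\gamma r_c\le\sinh d\le r_c\qquad(k=-1).
\ee
With $\dot r\ge1$ and $\epsilon=E/r^p$, Eq.~(\ref{theta}) also shows that $d\to0$ as $\gamma\to0$ at fixed $r_c$.

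\subsection{Survival of closed defects}

For $k=+1$ and $\gamma<1$, Eq.~(\ref{motion}) describes motion in a potential,
\be
r^{2p}\dot r^2=E^2-U(r),\qquad U=r^{2p}(1-\gamma^2r^2).
\ee
The top of the barrier is at
\be
r_b^2=\frac{p}{(p+1)\gamma^2},\qquad U(r_b)\equiv E_b^2=\frac{p^p}{(p+1)^{p+1}\gamma^{2p}} .
\ee
We regard a defect that reaches $r=0$ as destroyed.

According to (\ref{E}), the defect initially expands if $r_c>r_0$ and contracts if $r_c<r_0$, where $r_0^2=2/(1+\gamma^2)$. At $r_c=r_0$ it starts from rest, so $E\le E_b$. The function $E(r_c)$ has a single minimum and diverges at $r_c\to1$ and $r_c\to\infty$. The equation
\be\label{threshold}
\frac{(1-\gamma^2)^2\,r_c^{2p+4}}{4(r_c^2-1)}=E_b^2
\ee
therefore has two roots, $r_-\le r_0\le r_+$.

Defects with $r_c<r_-$ have $E>E_b$ and move inward, so they collapse. Those with $r_c>r_+$ have $E>E_b$ and move outward, so they survive. In between, $E<E_b$, and $r_c$ cannot equal $r_b$. By continuity, all these defects are confined to the side of the barrier containing $r_0$. This is the inner side if $\gamma^2<p/(p+2)$, and the outer side if the inequality is reversed. A closed defect thus expands forever precisely when
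\be
r_c>r_*,\qquad r_*=\begin{cases}r_+,&\gamma^2\le p/(p+2),\\ r_-,&\gamma^2\ge p/(p+2).\end{cases}
\ee

For strings, with $x=r_c^2$, Eq.~(\ref{threshold}) factorizes:
\be
\left[(1-\gamma^2)x-1\right]\left[\gamma^2(1-\gamma^2)x^2+\gamma^2x-1\right]=0 .
\ee
The positive root of the second factor is the larger one for $\gamma^2<1/3$ and the smaller one for $\gamma^2>1/3$. Hence, for all $\gamma$,
\be\label{rstar}
r_*^2=\frac{2}{\gamma^2+\gamma\sqrt{4-3\gamma^2}}\qquad(\text{strings}).
\ee
For walls, $r_*^2$ solves $27\gamma^4(1-\gamma^2)^2x^4=16(x-1)$. At small $\gamma$,
\be\label{rsmall}
r_*\approx\gamma^{-1/2}\quad(\text{strings}),\qquad r_*\approx(16/27)^{1/6}\gamma^{-2/3}\quad(\text{walls}).
\ee
Both are much smaller than the threshold $\gamma^{-1}$ of Ref.~\cite{ZBGV}. A large defect enters with an outward Lorentz factor of order $r_c$, and so can reach the interior horizon from well inside it.

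\subsection{General expansion history}

We now drop the assumption that the interior is de Sitter space, and consider infinite defects. Let
\be
h\equiv\frac{da}{d\tau}=\sqrt{1+H^2a^2},
\ee
where $H^2\ge0$ is proportional to the energy density. The null energy condition implies that $H$ does not increase. We set $H=1$ up to some small $a=a_1$ and allow any non-increasing $H$ afterwards, including jumps. The previous model is recovered when $H$ jumps to $\gamma$ and $a_1\to0$.

At each time the defect lies at some comoving distance $\delta$ from the plane or geodesic of Sec.~III.B. In conformal time $\eta$, its Lagrangian is proportional to $a^{p+1}\cosh^p\!\delta\,(1-\delta_\eta^2)^{1/2}$. Introducing the rapidity $\beta$, we obtain
\be\label{open}
\delta_\eta=-\tanh\beta,\qquad \beta_\eta=p\tanh\delta-(p+1)h\tanh\beta .
\ee
For $a<a_1$, the solution (\ref{normal}) is
\be\label{initial}
\sinh\delta=r_c\sqrt{1+a^{-2}},\qquad a\sinh\beta=\kappa .
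\ee
In these variables the energy is
\be\label{Eopen}
E=(a\cosh\delta)^p\,(\sinh\delta\cosh\beta-h\cosh\delta\sinh\beta),
\ee
and it vanishes on (\ref{initial}). Eqs.~(\ref{open}) imply (Appendix B)
\be\label{mono}
E_\eta=-(a\cosh\delta)^{p+1}\,\frac{aH}{h}\,H_\eta\sinh\beta,\qquad
(a\sinh\beta)_\eta=\frac{p\,a^{1-p}E}{\cosh^{p+1}\delta}.
\ee

As long as $\beta>0$, the first equation gives $E\ge0$, and the second then gives $a\sinh\beta\ge\kappa$. So $\beta$ can never reach zero, and both inequalities hold at all times. The first of them yields $\tanh\delta\ge h\tanh\beta>0$. The second, together with $H\le1$, yields
\be
-\frac{d\delta}{da}=\frac{\tanh\beta}{ah}\ge\frac{\kappa}{a\sqrt{1+a^2}\sqrt{a^2+\kappa^2}},
\ee
with equality for the solution (\ref{initial}). We conclude that
\be\label{general}
0<\sinh\delta\le r_c\sqrt{1+a^{-2}},\qquad
0<-\frac{d\ln\sinh\delta}{d\ln a}\le\frac1{h^2}=\Omega_k ,
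\ee
where $\Omega_k$ is the curvature parameter. After inflation $a^{-2}$ is negligible, so $0<\delta\le D$ to this accuracy, whatever the expansion history. The second inequality shows that the defects stay frozen while $\Omega_k$ is small.

Finally, let $H$ jump from $1$ to $\gamma$ at $a_1$. The variables $\delta$ and $\beta$ are continuous, and (\ref{Eopen}) gives
\be
E=(a_1\cosh\delta)^{p+1}\frac{\kappa}{a_1^2}\left(\sqrt{1+a_1^2}-\sqrt{1+\gamma^2a_1^2}\right)
\ \longrightarrow\ \tfrac12(1-\gamma^2)\kappa\,r_c^{p+1}
\ee
as $a_1\to0$. This agrees with Eq.~(\ref{E}).

\section{Abundance of defects}

We first use the invariant ensemble (\ref{measure}), and return to the formation rule in Sec.~IV.D. For each $\kappa$, the defects are then distributed homogeneously and isotropically inside the bubble. The plane, geodesic or point from which a defect is equidistant will be called its base. The bases are fixed by the exterior worldsheets, so their density is independent of the interior dynamics. We may therefore calculate it for $\gamma=1$.

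In that case, at $t\to\infty$, the defects are spheres or circles of coordinate radius $R=e^{-t_n}$, with density $\lambda\,dR/R^4$. Also $|\vec x|=\tanh(\xi/2)$, so comoving lengths near the origin are $2|d\vec x|$. A defect passing through the origin has $r_n=R$ and $\alpha=0$, and Eq.~(\ref{kappa}) gives $\kappa=1/2R$. The comoving length or area of defects per comoving volume is thus
\be\label{area}
2^{p-3}\lambda\,\omega_pR^{p-4}|dR|=\lambda\,\omega_p\,\kappa^{2-p}d\kappa,\qquad \omega_1=2\pi,\quad\omega_2=4\pi .
\ee
An infinite defect has size $\cosh^p\!D$ per unit size of its base, and a closed one has total size $\omega_p\sinh^p\!D$. Dividing by these factors, we get the density of bases,
\be\label{bases}
d\nu=\begin{cases}\lambda\,\omega_p\,\kappa^{2-p}(1-\kappa^2)^{p/2}d\kappa,&\kappa<1,\\
\lambda\,\kappa^{2-p}(\kappa^2-1)^{p/2}d\kappa,&\kappa>1.\end{cases}
\ee

A defect comes within a distance $\xi$ of the observer exactly when the observer lies in its $\xi$-neighborhood. Let ${\cal V}$ be the volume of this neighborhood per unit size of the base. In an invariant ensemble, the mean number of neighborhoods covering a given point is \cite{Santalo}
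\be\label{count}
N(\xi)=\int{\cal V}\,d\nu .
\ee

\subsection{Infinite walls}

The neighborhood of a wall is a slab, with
\be
{\cal V}=\int_{d-\xi}^{d+\xi}\cosh^2\!x\,dx=\xi+\tfrac12\cosh2d\,\sinh2\xi .
\ee
Eqs.~(\ref{bases}) and (\ref{count}) then give
\be\label{Nw}
N_w(\xi)=\frac{4\pi\lambda}{3}\left[2\xi+(1+K)\sinh2\xi\right],\qquad
K=3\int_0^1(1-\kappa^2)\sinh^2\!d\;d\kappa ,
\ee
where $d(\kappa)$ is determined by (\ref{E}), (\ref{motion}) and (\ref{d}). Since $r_c^2=\kappa^2/(1-\kappa^2)$, the bounds (\ref{bounds}) imply
\be
\gamma^2\le K\le1 .
\ee
Eq.~(47) of Ref.~\cite{ZBGV} corresponds to $K=\gamma^2$, and is a strict underestimate for $0<\gamma<1$. It is correct at $\gamma=1$ and in the limit $\gamma\to0$, where $K\to0$ by dominated convergence.

\subsection{Infinite strings}

The string is a curve of constant geodesic curvature $\tanh d<1$. Along it, the hyperbolic cosine of the distance from any given point has the form $A\cosh(s-s_0)+B$, where $A>0$ and $s$ is length along the base. Every point therefore has a unique perpendicular to the string, and the tube around it never overlaps itself.

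At distance $x$ and angle $\varphi$ from the string, the volume element per unit string length is $(\cosh x-\tanh d\sinh x\cos\varphi)\sinh x\,dx\,d\varphi$. Integration gives ${\cal V}=\pi\sinh^2\xi\,\cosh d$, and hence
\be\label{Ns}
N_s(\xi)=\pi^2\lambda\,J\sinh^2\xi,\qquad J=2\int_0^1\kappa\sqrt{1-\kappa^2}\,\cosh d\;d\kappa .
\ee
This includes all inclinations and holds for all $\gamma$ and $\xi$. From (\ref{bounds}),
\be
\frac23\,\frac{1+\gamma+\gamma^2}{1+\gamma}\le J\le1 .
\ee
We have $J=1$ at $\gamma=1$ and $J\to2/3$ as $\gamma\to0$. The $\gamma=1$ expression in Ref.~\cite{ZBGV} has the same leading term $\pi^2\lambda\xi^2$, but differs from (\ref{Ns}) at order $\xi^3$.

Eqs.~(\ref{Nw}) and (\ref{Ns}) remain valid for a general expansion history, with $d$ replaced by $\delta(\tau)$. By (\ref{general}), and up to corrections of relative order $a^{-2}$,
\be\label{universal}
\begin{gathered}
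\frac{4\pi\lambda}{3}(2\xi+\sinh2\xi)\le N_w\le\frac{8\pi\lambda}{3}(\xi+\sinh2\xi),\\
\frac{2\pi^2\lambda}{3}\sinh^2\xi\le N_s\le\pi^2\lambda\sinh^2\xi .
\end{gathered}
\ee
These bounds are sharp, as the limits $\gamma\to0$ and $\gamma=1$ show.

\subsection{Closed defects}

The survivors have $1<\kappa<\kappa_*=r_*/\sqrt{r_*^2-1}$. Integrating (\ref{bases}), we find their number per comoving volume,
\be\label{closed}
n_s=\frac{\lambda}{3}\,(r_*^2-1)^{-3/2},\qquad n_w=\frac\lambda3\,(\kappa_*-1)^2(\kappa_*+2),
\ee
with the appropriate $r_*$ in each case. The sizes are distributed according to (\ref{bases}) and (\ref{d}). For small $\gamma$, Eq.~(\ref{rsmall}) gives
\be\label{closedsmall}
n_s\approx\frac\lambda3\,\gamma^{3/2},\qquad n_w\approx\frac{9\lambda}{2^{14/3}}\,\gamma^{8/3}.
\ee
The estimate in Ref.~\cite{ZBGV} was of order $\lambda\gamma^4$ for both. The densities (\ref{closedsmall}) are larger by factors of order $\gamma^{-5/2}$ and $\gamma^{-4/3}$.

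\subsection{Effect of the formation rule}

Ignoring the cutoff (\ref{tf}) could overcount the defects. We now show that it does not do so near the central observer, who is at $\xi=0$ in the frame of the flat chart. In this frame $n^V+n^W=e^{t_n}$ and $n'^V+n'^W=0$. Consequently,
\be
e^{2t_n}=\sum_i\,(n_i^V+n_i^W)^2 .
\ee

Suppose that the defect comes within a distance $\xi$ of the observer. For $k=-1$, let $\delta_O$ be the signed distance of the observer from the plane $Z=0$ of the standard frame. Then
\be
n_1^V+n_1^W=\frac{\sinh\delta_O+\sinh D}{\cosh D}.
\ee
Since $|\delta_O-d|\le\xi$ and $0\le d\le D$, the magnitude of this is at most $1+e^\xi$. For $k=+1$, the observer is at a distance $\xi_O\le D+\xi$ from the center, and
\be
n_1^V+n_1^W=\frac{\cosh\xi_O}{\sinh D}+\kappa\le\kappa\,(1+e^\xi).
\ee
For a string, the observer is also within $\xi$ of the plane $Y=0$, so $|n_2^V|\le\sinh\xi$. Altogether,
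\be
e^{t_n}\le\max(1,\kappa)\,(1+e^\xi)+\sinh\xi .
\ee

If $S$ exceeds the right hand side, then $t_f<0$. The defect forms before the bubble does, and the rule is satisfied automatically. For $\xi\le0.1$ and $S\ge2.3$, Eqs.~(\ref{Nw}) and (\ref{Ns}) are thus unaffected by the cutoff. The same is true of the nearby closed defects when $S\ge2.3\,\kappa_*$.

\section{The number of collisions}

The past light cone of a central observer at late times meets the bubble wall on a sphere of radius $L=1/\gamma$, at the time $t_l=\ln(1+L)$ \cite{ZBGV}. We want the number ${\cal N}$ of defects that have hit the bubble by then, in the limit $\gamma\to0$ at fixed $S$. Here the formation rule is essential.

Defects with $t_f<0$ contribute an amount bounded independently of $\gamma$ (Appendix C). We describe the others by $v=e^{t_n-t_l}$ and by the height $y=e^{t_l}r_n-L$ of the center above the sphere. Their physical radius at $t_l$ is $R=\sqrt{1+v^{-2}}$, and Eq.~(\ref{measure}) becomes
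\be\label{dNv}
dN=4\pi\lambda\,(L+y)^2\,v^2dv\,dy .
\ee
There is no overlap at formation if $r_n>1-e^{-t_f}+(e^{-2t_n}+e^{-2t_f})^{1/2}$, that is, if
\be\label{form}
y>1+\frac\sigma v,\qquad \sigma\equiv\sqrt{1+S^2}-S .
\ee

As $L\to\infty$, the sphere becomes flat on the scale of a defect. A wall has collided if $y<R$, and a loop if $y<R\cos\alpha$. Either condition, combined with (\ref{form}), requires $v<S$. Integrating over $y$ and $\alpha$, we obtain ${\cal N}\approx4\pi\lambda\gamma^{-2}I$, where
\begin{align}
I_w&=\int_0^Sv\left(\sqrt{1+v^2}-v-\sigma\right)dv=\frac{\sqrt{1+S^2}-1}{3}-\frac{\sigma S^2}{6},\label{Iw}\\
I_s&=\frac12\int_0^Sv\sqrt{1+v^2}\,(\alpha_m-\sin\alpha_m\cos\alpha_m)\,dv,\qquad
\cos\alpha_m=\frac{v+\sigma}{\sqrt{1+v^2}} .\label{Is}
\end{align}
For large $S$ (Appendix C),
\be\label{largeS}
{\cal N}_w\approx\frac{\pi\lambda}{\gamma^2}\left[S+O(1)\right],\qquad
{\cal N}_s\approx\frac{4\pi\lambda}{3\gamma^2}\left[\ln S+O(1)\right].
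\ee

This confirms the $\gamma^{-2}$ enhancement found in Ref.~\cite{ZBGV}. The coefficients estimated there, $2\pi/3$ for walls and $15\pi^2/16$ for strings, are independent of $S$. They were based on the distribution $dR/R^4$, which is accurate for $R\gg1$. The exact distribution is $R\,dR/(R^2-1)^{5/2}$, and the growth with $S$ comes from defects with $R$ close to $1$.

As a check, one of the simulated maps in Ref.~\cite{ZBGV} has 100 wall collisions at $\gamma=0.01$ and $\lambda=0.0016$. For $S=3$, the value used for the histograms in that paper, Eq.~(\ref{Iw}) gives 96. The coefficient $2\pi/3$ would give 34.

\section{Angular sizes of collision marks}

A wall marks out a disc on the observer's sky, and a string marks out an arc. Let $\Delta\phi$ be the angular diameter of the disc or the angle between the ends of the arc. We take $\gamma\to0$ with $b=\Delta\phi/2\gamma$ fixed. Then $b$ is half the length of the chord cut out of the defect by the sphere,
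\be
b^2=R^2-y^2/\cos^2\alpha ,
\ee
with $\alpha=0$ for a wall. The mark is larger than $\Delta\phi$ if $vy<M\cos\alpha$, where $M=\sqrt{1+(1-b^2)v^2}$. From (\ref{dNv}) and (\ref{form}),
\be
{\cal N}(>\Delta\phi)=\frac{4\pi\lambda}{\gamma^2}\int_0^{v_0}v\,\big\langle\max(M\cos\alpha-v-\sigma,\,0)\big\rangle\,dv .
\ee
The brackets denote the average over $\sin\alpha$ for strings, and $v_0$ is the positive root of $b^2v^2+2\sigma v=1-\sigma^2$. The integrand vanishes at $v_0$, so differentiation gives
\be\label{dist}
\frac{d{\cal N}}{d\Delta\phi}=\frac{2\pi\lambda b}{\gamma^3}\int_0^{v_0}\frac{g\,v^3dv}{M}.
\ee
Here $g=1$ for walls, while for strings
\be
g=\tfrac12(\alpha_m+\sin\alpha_m\cos\alpha_m),\qquad \cos\alpha_m=(v+\sigma)/M .
\ee

The distribution (\ref{dist}) vanishes linearly as $\Delta\phi\to0$. To find its tail at $b\gg1$, we set $v=x/b$. Then $M\to\sqrt{1-x^2}$ and $v+\sigma\to\sigma$, and we get
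\be\label{tail}
d{\cal N}\approx32\pi\lambda\,F\,\frac{d\Delta\phi}{\Delta\phi^3}.
\ee
Using $M$ as the integration variable, we find
\begin{align}
F_w(\sigma)&=\frac12\int_\sigma^1(1-M^2)\,dM=\frac{(1-\sigma)^2(2+\sigma)}{6},\\
F_s(\sigma)&=\int_0^{\arccos\sigma}\!\cos^2\!\alpha\;F_w\!\left(\frac{\sigma}{\cos\alpha}\right)d\alpha\nonumber\\
&=\frac16\left[\arccos\sigma-2\sigma\sqrt{1-\sigma^2}+\sigma^3\ln\frac{1+\sqrt{1-\sigma^2}}{\sigma}\right].
\end{align}

This derives the exponent $-3$ for strings, which was conjectured in Ref.~\cite{ZBGV} from a numerical fit giving $-3.008$, and also fixes the amplitude. As $S\to\infty$, the coefficient in (\ref{tail}) tends to $32\pi\lambda/3$ for walls, in agreement with that paper, and to $8\pi^2\lambda/3$ for strings. In this limit, at equal nucleation rates, large string marks are less frequent than wall marks by a factor $\pi/4$.

\section{Discussion}

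The collision of a nucleated string or wall with our bubble depends on a single invariant $\kappa$, and the subsequent motion can be integrated exactly. When the vacuum energy drops across the bubble wall, the defect acquires the energy (\ref{E}). This enhances the density of surviving closed defects by large inverse powers of $\gamma$, although it remains small for $\gamma\ll1$.

For infinite defects, the earlier estimates are replaced by exact formulas and by the bounds (\ref{universal}). For an observable region of radius $\xi=0.1$, they give approximately
\be
1.68\,\lambda\le N_w\le2.52\,\lambda,\qquad 0.066\,\lambda\le N_s\le0.099\,\lambda .
\ee
Within this model, no expansion history obeying the null energy condition can make such defects numerous in our horizon. For the central observer, this conclusion is also insensitive to the formation cutoff.

The collision counts are less universal. Their dependence on $S$ is a consequence of the sharp formation rule (\ref{tf}), which only models the quantum process of nucleation. A different rule would change their coefficients.

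We have neglected the gravity and thickness of the defects, departures from their symmetric shapes, and any change of tension between the vacua. We have also not calculated the imprint of a collision on the microwave background. The reduction of Sec.~II.C should help with that problem, since it shows that only a one-parameter family of string collisions needs to be considered.

\appendix

\section{Coordinates}

The flat chart of the false vacuum is defined by
\be
V+W=e^t,\qquad (X,Y,Z)=e^t\vec x,\qquad W=\cosh t-\tfrac12e^t|\vec x|^2 .
\ee
For two points in this chart,
\be
{\bf X}\cdot{\bf X}_n=\cosh(t-t_n)-\tfrac12e^{t+t_n}|\vec x-\vec x_n|^2,
\ee
which vanishes on (\ref{sphere}). The open chart of the interior is
\be
V=a\cosh\xi,\qquad (X,Y,Z)=a\sinh\xi\;\hat e,\qquad W=\gamma^{-1}\cosh\gamma\tau ,
\ee
with $\hat e$ a unit vector. The signed comoving distance from the plane $Z=0$ is given by $\sinh\delta=Z/a$.

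The metric (\ref{metric}) with $k=+1$ follows from $X^2+Y^2+Z^2=r^2$ and
\be
V=r\cosh Hu+H^{-1}\sinh Hu,\qquad W=H^{-1}\cosh Hu+r\sinh Hu .
\ee
For $k=-1$ we take $V^2-X^2-Y^2=r^2$ and
\be
Z=r\cos Hu-H^{-1}\sin Hu,\qquad W=H^{-1}\cos Hu+r\sin Hu .
\ee
These coordinates cover the half $Z>0$ of the bubble wall, which contains the collision surface. The exterior worldsheets (\ref{normal}) become
\be
r=\frac{r_c-\tanh u}{1-r_c\tanh u}\quad(k=+1),\qquad r=\frac{r_c+\tan u}{1-r_c\tan u}\quad(k=-1),
\ee
and both satisfy $r'=r^2-k=-f$.

Inside the bubble, as $r\to\infty$, we have $W/a\to1$. Also $V/W\to\coth\gamma u_\infty$ for $k=+1$ and $Z/W\to\cot\gamma u_\infty$ for $k=-1$. This gives Eq.~(\ref{d}).

\section{Evolution of the energy}

Let $T=\tanh\delta$, $B=\tanh\beta$, and $\epsilon=\cosh\delta\cosh\beta\,(T-hB)$, so that (\ref{Eopen}) reads $E=(a\cosh\delta)^p\epsilon$. We have
\be
a_\eta=ah,\qquad h_\eta=h^2-1+\frac{a^2HH_\eta}{h},\qquad hB+\beta_\eta=p\,(T-hB),
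\ee
where the last relation is (\ref{open}). Differentiating $\epsilon$,
\begin{align}
\epsilon_\eta&=\cosh\delta\cosh\beta\,(TB-h)(hB+\beta_\eta)-\frac{a^2HH_\eta}{h}\cosh\delta\sinh\beta\nonumber\\
&=-p\,(h-TB)\,\epsilon-\frac{a^2HH_\eta}{h}\cosh\delta\sinh\beta .
\end{align}
Since $[\ln(a\cosh\delta)]_\eta=h-TB$, the first term cancels in $E_\eta$. This proves the first of Eqs.~(\ref{mono}). The second follows from
\be
(a\sinh\beta)_\eta=a\cosh\beta\,(hB+\beta_\eta)=\frac{p\,a\,\epsilon}{\cosh\delta}.
\ee

\section{Limits of the collision integrals}

Defects with $t_f<0$ have $c\equiv e^{t_n}<S$. At $t_l$ their coordinate radius $R_l$ satisfies $R_l^2\le c^{-2}+1$. They can have hit the bubble only if $|r_n-R_l|<1$, and this restricts $\vec x_n$ to a volume of at most $(4\pi/3)(6R_l^2+2)$. Their number is therefore less than
\be
\frac{4\pi\lambda}{3}\int_0^S(6+8c^2)\,dc=8\pi\lambda\left(S+\tfrac49S^3\right),
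\ee
which is independent of $\gamma$.

The remaining defects have $v>S/(1+L)$ and $y<R$, so $(L+y)/L$ is uniformly bounded for $L\ge1$. They all lie in the region $1+\sigma/v<y<R$, whose measure $\int v^2dv\,dy=I_w$ is finite. Dominated convergence then justifies the flat limit used in Sections V and VI.

The large-$S$ form of $I_w$ follows directly from (\ref{Iw}). For strings, we use $1-\sigma^2=2\sigma S$ to write $\sin^2\alpha_m=2\sigma(S-v)/(1+v^2)$. Then
\be
-\frac{dI_s}{d\sigma}=\int_0^Sv\sin\alpha_m\,dv=\sqrt{2\sigma}\int_0^S\frac{v\sqrt{S-v}}{\sqrt{1+v^2}}\,dv=\frac1{3\sigma}+O(1).
\ee
Integrating, we get $I_s=\frac13\ln S+O(1)$, as stated in (\ref{largeS}).

\end{document}
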